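\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rcp}{{\rm rcp}}
\newcommand{\mat}{{\rm mat}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\spr}{{\rm sp}}
\newcommand{\ha}{{\rm ha}}
\newcommand{\hcpa}{{\rm hcpa}}
\newcommand{\hsp}{{\rm hsp}}
\newcommand{\op}{{\rm op}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ttau}{\tilde\tau}
\newcommand{\one}{\boldsymbol{1}}
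\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\allowdisplaybreaks

\begin{document}

\title[Approximation entropy and spectral density]{Approximation entropy and spectral density in noncommutative dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a local description of Voiculescu's completely positive approximation entropy for trace-preserving actions on arbitrary tracial von Neumann algebras. Up to a factor of two, which cannot be improved, it is the exponential decay rate of the spectral density of an explicit operator. This characterizes positive entropy, as Kerr and Li did for commutative algebras by means of combinatorial independence and $\ell_1$ geometry. We also prove that Voiculescu's two approximation entropies coincide on the hyperfinite II$_1$ factor, show that neither is additive under tensor products of hyperfinite algebras, and answer a question of Kerr and Li in the negative.
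\end{abstract}

\maketitle

\section{Introduction}

The entropy of a measure-preserving transformation can be read in two ways. It counts the orbit segments needed to describe most of the space, and it measures how unlikely it is that two independently chosen orbits stay together. The formulas of Katok \cite{Katok} and Brin and Katok \cite{BK} make these two readings precise.

In noncommutative dynamics the first reading is represented by Voiculescu's approximation entropies \cite{Voi}. One approximates an orbit segment in the $2$-norm and records the exponential growth of the matrix size that is required. Approximation by finite-dimensional subalgebras gives the entropy $\ha$, and approximation by completely positive factorizations gives the entropy $\hcpa$, which is at most $\ha$. An upper bound for either one needs only a good approximation. A lower bound has to exclude all approximations, and is much harder to come by.

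The standard lower bound is the entropy of Connes, St{\o}rmer, Narnhofer, and Thirring \cite[Prop.\ 3.6]{Voi}, but this can vanish when the approximation entropy does not (see \cite{NST,Sto}). A second source of lower bounds is the fact that an isomorphic copy of $\ell_1^n$ only fits into a matrix algebra of exponential size \cite{Kerr,DEBS}. For commutative algebras Kerr and Li showed that this mechanism accounts for all positive entropy. Their local description of the Pinsker algebra \cite[Thm.\ 3.7]{KL} says that a function has positive approximation entropy exactly when all small $L^2$ perturbations of its orbit contain $\ell_1$ sets of positive density. The proof uses combinatorial independence, and hence the points of the underlying space. To our knowledge no necessary and sufficient criterion has been available for noncommutative algebras.

In this paper we obtain one for every tracial von Neumann algebra $(M,\tau)$, by showing that the second reading of entropy survives. For a trace-preserving automorphism $\alpha$ and a self-adjoint contraction $a\in M$, consider the element
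\[
\Delta_n=\frac1n\sum_{j=0}^{n-1}\big(\alpha^j(a)\otimes 1-1\otimes\alpha^j(a)^\op\big)^2
\]
of $M\vt M^\op$ and put
\[
N_n(\lambda)=\inf_b\,(\tau\otimes\tau)\big(\one_{(-\infty,\lambda]}(\Delta_n+b\otimes1+1\otimes b^\op)\big),
\]
where $b$ runs over the self-adjoint contractions of trace zero. When $M$ is commutative and $b=0$, this trace is the probability that two independent orbits stay close in mean square for $n$ steps. The potential $b$ allows one to discount an atypical part of the system, as the hidden subsets do in \cite{KL}. Our main result (Theorem~\ref{T-formula} and Proposition~\ref{P-uniform}) is that
\[
\tfrac12\,h\le\hcpa(\alpha,\{a\})\le h,\qquad\text{where}\quad h=\sup_{\lambda>0}\limsup_{n\to\infty}-\frac1n\ln N_n(\lambda).
\]
Both constants are attained. It follows (Theorem~\ref{T-local}) that each of the following conditions is equivalent to the positivity of $\hcpa(\alpha,\{a\})$:
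\begin{enumerate}
\item for some $\lambda>0$ the spectral density $N_n(\lambda)$ is exponentially small for infinitely many $n$,
\item for infinitely many $n$, every coupling of $M$ with itself under which the two copies of the orbit segment nearly agree has mutual information at least proportional to $n$.
\end{enumerate}
When $M$ is the hyperfinite II$_1$ factor $R$, a third equivalent condition is:
\begin{enumerate}
\item[(3)] $\ha(\alpha,\{a\})>0$.
\end{enumerate}
In fact we prove that $\ha=\hcpa$ on $R$. These results hold for actions of any discrete group, along any net of finite sets of growing size.

The dynamical statements come from inequalities about a single finite set of operators (Theorem~\ref{T-ranks}), in which neither the tolerances nor the constants depend on the algebra or on the set. They are quantitative forms of the implications in Connes's theorem \cite{Connes} that lead from almost central Hilbert--Schmidt operators to completely positive approximations, and from there to subalgebras. In the first implication the exponent is optimal, and in the second the rank increases only by a factor proportional to the size of the set.

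The $\ell_1$ criterion itself does not extend. In Theorem~\ref{T-example} we construct an automorphism with finite positive approximation entropy whose orbits can be perturbed so as to have no $\ell_1$ sets of positive density. Its lower approximation entropy is zero, and the version of its entropy defined in \cite{KL} using arbitrary F{\o}lner sets is infinite. This answers Question~3.1 of \cite{KL} in the negative. The same construction shows that $\ha$ and $\hcpa$, which are subadditive under tensor products \cite{Voi}, are not additive.

Several of our tools are borrowed. The passage from spectral density to small almost invariant sets by means of the heat flow goes back to Nash's inequality. For groups and graphs see \cite{Coulhon,BPS,ABS}. We run this argument on Hilbert--Schmidt operators. The main additional difficulty is that the subspaces it produces may all sit in a tiny corner of $M$, whereas an approximation has to reproduce the whole trace. We overcome this with potentials, convex duality, and a pigeonhole argument over time scales of the kind used in regularity lemmas. The integration over spectral projections in Lemma~\ref{L-sample} is Connes's \cite{Connes}. The use of random sums of Kraus operators in Lemma~\ref{L-subfactor} is Haagerup's \cite{Haa}, and we take the coefficients to be Gaussian matrices as in \cite{HT}. The quantity $\ln\dom$ below is a form of the max-information of quantum information theory \cite{BCR}, and condition (2) is modelled on entanglement-assisted rate distortion \cite{DHW}. Our methods need a trace, and we prove nothing about nontracial states.

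There are three further sections. Section~\ref{S-ranks} has four subsections, which treat couplings, matrix models, the heat flow, and subfactors, and it ends with the comparison of ranks. Section~\ref{S-entropy} contains the entropy formula, the local description of positive entropy, and applications. Section~\ref{S-example} is devoted to the counterexamples.

We close the introduction with notation. Throughout, $M$ is a von Neumann algebra with a faithful normal tracial state $\tau$, and $\|\cdot\|_1$ and $\|\cdot\|_2$ are the associated norms. We write $\Tr$ for the operator trace, $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm, and $\tr$ for the normalized trace on $M_d$. ``Unital completely positive'' is abbreviated to u.c.p. Constants implied by $O(\cdot)$ are absolute unless we say otherwise. We will use the standard inequality
\begin{equation}\label{E-lip}
\|[x,f(y)]\|_2\le{\rm Lip}(f)\,\|[x,y]\|_2
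\end{equation}
for self-adjoint $y$, as well as its analogue for $\|\cdot\|_\HS$ when $y$ is a self-adjoint Hilbert--Schmidt operator and $f(0)=0$.

The symbol $\Omega$ always denotes a nonempty finite family of self-adjoint contractions in $M$. Restricting to such families does not affect the entropies, as one sees by taking real and imaginary parts and rescaling. The rank of a finite-dimensional $C^*$-algebra is the dimension of a maximal Abelian subalgebra. Following \cite{Voi}, we write $r(\Omega,\delta)$ for the least rank of a finite-dimensional unital $^*$-subalgebra of $M$ whose $\|\cdot\|_2$-distance from each $a\in\Omega$ is less than $\delta$. We write $\rcp(\Omega,\delta)$ for the least rank of a finite-dimensional $C^*$-algebra $B$ admitting u.c.p.\ maps $\varphi:M\to B$ and $\psi:B\to M$ with $\tau\circ\psi\circ\varphi=\tau$ and $\|\psi\varphi(a)-a\|_2<\delta$ for all $a\in\Omega$. An infimum over the empty set is $\infty$. Conditional expectations show that $\rcp\le r$.

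\section{Ranks and spectral density}\label{S-ranks}

\subsection{Couplings}

Let $(N,\tau_N)$ be a second tracial von Neumann algebra, and write $\ttau$ for the product trace on $M\vt N^\op$. A \emph{coupling} is a normal state $\omega$ on $M\vt N^\op$ whose two marginals are the traces. It determines a trace-preserving u.c.p.\ map $T:M\to N$ by
\[
\omega(x\otimes y^\op)=\tau_N(T(x)y).
\]
Complete positivity of a map is equivalent to positivity of the corresponding functional on the algebraic tensor product, and a positive functional dominated by $K\ttau$ has a density in $M\vt N^\op$. Thus the couplings with $\omega\le K\ttau$ correspond exactly to the trace-preserving u.c.p.\ maps for which $K\tau(\cdot)1-T$ is completely positive. The $L^2$ adjoint $T^*$ is again u.c.p.\ and trace-preserving. For self-adjoint $a\in M$ and $v\in N$ we have
\begin{equation}\label{E-defect}
\omega\big((a\otimes1-1\otimes v^\op)^2\big)=\|a\|_2^2-\|T(a)\|_2^2+\|T(a)-v\|_2^2 .
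\end{equation}

In the case $N=M$ put $\partial_a=a\otimes1-1\otimes a^\op$. A \emph{weight} is a probability vector $w=(w_a)_{a\in\Omega}$, and a \emph{potential} is a self-adjoint contraction $b\in M$ with $\tau(b)=0$. We set
\[
\Delta_w=\sum_{a\in\Omega}w_a\partial_a^2,\qquad H_{w,b}=\Delta_w+b\otimes1+1\otimes b^\op .
\]

\begin{definition}
For $\lambda>0$ let $N(w,\lambda)$ be the infimum of $\ttau(\one_{(-\infty,\lambda]}(H_{w,b}))$ over all potentials $b$. The \emph{spectral rank} of $\Omega$ is
\[
\spr(\Omega,\lambda)=\sup_w N(w,\lambda)^{-1}\in[1,\infty].
\]
We write $\dom(\Omega,\delta)$ for the infimum of the numbers $K$ for which there is a coupling $\omega\le K\ttau$ of $M$ with itself such that $\omega(\partial_a^2)\le\delta$ for all $a\in\Omega$.
\end{definition}

\begin{lemma}\label{L-repair}
Let $0<\eta\le1/2$, and let $\omega$ be a normal state on $M\vt N^\op$ whose marginals are within $\eta$ of the traces in norm. Then there is a coupling $\omega'$ with $\|\omega'-\omega\|=O(\sqrt\eta)$. If $\omega\le K\ttau$ then we can arrange that $\omega'\le(K+1/\eta)\ttau$.
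\end{lemma}

\begin{proof}
Let $f_1,f_2$ be the densities of the marginals. Put $g_i=\max(f_i,1)^{-1/2}$ and $g=g_1\otimes g_2^\op$. The marginals of $\omega(g\,\cdot\,g)$ are dominated by the traces, and
\[
\omega((1-g)^2)\le\omega(1-g^2)\le\|(f_1-1)_+\|_1+\|(f_2-1)_+\|_1\le2\eta .
\]
By the Cauchy--Schwarz inequality the functional $\omega_0=(1-\eta)\omega(g\,\cdot\,g)$ is within $O(\sqrt\eta)$ of $\omega$. Subtracting its marginals from the traces leaves positive functionals $\rho_1,\rho_2$ with a common mass $m\in[\eta,3\eta]$. Take $\omega'=\omega_0+m^{-1}\rho_1\otimes\rho_2$. If $\omega\le K\ttau$ then $\omega_0\le K\ttau$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{L-dual}
Let $0<\lambda\le1/2$ and $K\ge1$.
\begin{enumerate}
\item If a coupling $\omega\le K\ttau$ satisfies $\omega(\Delta_w)\le\lambda/2$, then $N(w,\lambda)\ge\lambda/(6K)$.
\item If $W$ is a nonempty convex set of weights and $N(w,\lambda)\ge1/K$ for all $w\in W$, then there is a coupling $\omega\le(K+1/\lambda)\ttau$ with $\omega(\Delta_w)=O(\sqrt\lambda)$ for all $w\in W$.
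\end{enumerate}
In particular $\spr(\Omega,\lambda)\le6\lambda^{-1}\dom(\Omega,\lambda/2)$ and $\dom(\Omega,O(\sqrt\lambda))\le\spr(\Omega,\lambda)+1/\lambda$.
\end{lemma}

\begin{proof}
(1) For each potential $b$ we have $H_{w,b}+2\ge0$ and $\omega(H_{w,b}+2)\le2+\lambda/2$. By Markov's inequality the projection $\one_{(-\infty,\lambda]}(H_{w,b})$ has $\omega$-measure at least $\lambda/6$.

(2) For each pair $(w,b)$ the normalized spectral projection is the density of a state $\omega\le K\ttau$ with $\omega(H_{w,b})\le\lambda$. The densities of the states dominated by $K\ttau$ form a weak$^*$ compact convex set, so by the minimax theorem one such state $\omega$ works for all pairs at once. The anti-automorphism $x\otimes y^\op\mapsto y\otimes x^\op$ preserves $\ttau$ and fixes every $H_{w,b}$. Averaging over it, we may assume that both marginals of $\omega$ have the same density $f$. The choice $b=0$ gives $\omega(\Delta_w)\le\lambda$. Since $\Delta_w\ge0$ we also have $2\tau(fb)\le\lambda$ for every potential $b$, whence $\|f-1\|_1\le\lambda$. Now apply Lemma~\ref{L-repair}.
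\end{proof}

\subsection{Matrix models and flat projections}

Write $\mat(\Omega,\delta)$ for the least $d$ such that there is a trace-preserving u.c.p.\ map $\varphi:M\to M_d$ with
\[
\|a\|_2^2-\|\varphi(a)\|_2^2\le\delta\qquad(a\in\Omega).
\]

\begin{lemma}\label{L-easy}
We have $\rcp(\Omega,2\sqrt\delta)\le\mat(\Omega,\delta)$ and $\dom(\Omega,2\delta)\le\mat(\Omega,\delta)^2$.
\end{lemma}

\begin{proof}
Given $\varphi$ as above, $T=\varphi^*\varphi$ is a positive contraction on $L^2(M)$, so that
\[
\|T(a)-a\|_2^2\le\langle a-T(a),a\rangle\le\delta .
\]
This proves the first inequality. The map $\tr(\cdot)1$ on $M_d$ is the average of the conjugations by the $d^2$ Weyl unitaries, one of which is the identity. Hence $d^2\tau(\cdot)1-T$ is completely positive. The corresponding coupling satisfies $\omega(\partial_a^2)=2\langle a-T(a),a\rangle\le2\delta$.
\end{proof}

In what follows, Hilbert spaces come with a unital $^*$-representation of $M$, which we suppress in the notation.

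\begin{definition}
A finite rank projection $P$ on such a space is \emph{$K$-flat} if $\Tr(Px)\le K\tau(x)$ for all positive $x\in M$. A positive finite rank operator is \emph{$K$-flat} if its support projection is.
\end{definition}

The next lemma assembles flat operators into one matrix model, whose size does not depend on how many of them there are.

\begin{lemma}\label{L-sample}
Let $0<\eta\le1/8$, and let $X_1,\dots,X_m$ be $K$-flat operators with $\sum_i\|X_i\|_\HS^2=1$. Suppose that the state $\sum_i\Tr(X_i^2\,\cdot)$ is within $\eta$ of $\tau$ and that $\sum_i\|[a,X_i]\|_\HS^2\le\eta$ for all $a\in\Omega$. Then
\[
\mat(\Omega,O(\sqrt\eta))\le12K|\Omega|/\eta^2 .
\]
\end{lemma}

\begin{proof}
For a positive finite rank operator $X$ with eigenvalues $x_k$, computing in an orthonormal eigenbasis gives
\begin{align*}
\int_0^\infty\|[a,\one_{(s,\infty)}(X^2)]\|_\HS^2\,ds&=\sum_{k,l}|a_{kl}|^2\,|x_k^2-x_l^2|\\
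&\le2\|[a,X]\|_\HS\|X\|_\HS .
\end{align*}
Write each $X_i^2$ as $\int_0^\infty\one_{(s,\infty)}(X_i^2)\,ds$. This produces finitely many $K$-flat projections $P_l$ and numbers $c_l>0$ with the following properties. If $f_l\in M$ is the density of $\Tr(P_l\,\cdot)$, so that $0\le f_l\le K$, then $f=\sum_lc_lf_l$ has trace one and $\|f-1\|_1\le\eta$. Moreover $\sum_lc_l\|[a,P_l]\|_\HS^2\le2\sqrt\eta$ for all $a\in\Omega$.

Put $\theta=\eta^2/(8K|\Omega|)$ and take independent Poisson variables $m_l$ with means $c_l/\theta$. Let $P$ be the direct sum of $m_l$ copies of each $P_l$, and set
\[
f'=\theta\sum_lm_lf_l,\qquad Y_a=\theta\|[a,P]\|_\HS^2 .
\]
The expectation of $\|f'-f\|_2^2$ is $\theta\sum_lc_l\|f_l\|_2^2\le\theta K$. Since $\|[a,P_l]\|_\HS^2\le2\rank P_l\le2K$, the variable $Y_a$ has mean at most $2\sqrt\eta$ and variance at most $4\theta K\sqrt\eta\le2\theta K$. By Chebyshev's inequality there is an outcome with $\|f'-f\|_2\le\eta$ and $Y_a\le3\sqrt\eta$ for all $a\in\Omega$. Fix it and let $d=\rank P$. Then $\theta d=\tau(f')$ lies in $[1/2,3/2]$, and so $d\le12K|\Omega|/\eta^2$.

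Regard $\varphi_0(x)=PxP$ as a map into $M_d$. The state $\omega(x\otimes y^\op)=\tr(\varphi_0(x)y)$ is normal, and its marginals are $\tr$ and a state within $4\eta$ of $\tau$. With $v=\varphi_0(a)$ we have
\[
\omega\big((a\otimes1-1\otimes v^\op)^2\big)=\tr(\varphi_0(a^2)-v^2)=\frac{Y_a}{2\theta d}\le3\sqrt\eta .
\]
Lemma~\ref{L-repair} and \eqref{E-defect} complete the proof.
\end{proof}

\begin{lemma}\label{L-rcp mat}
For every $\eps>0$ there are $\delta,C>0$, depending only on $\eps$, such that $\mat(\Omega,\eps)\le C|\Omega|\,\rcp(\Omega,\delta)$.
\end{lemma}

\begin{proof}
Let $(\varphi,\psi,B)$ be as in the definition of $\rcp(\Omega,\delta)$, and represent $B$ faithfully in $M_d$ with $d=\rank B$. Let $D\in B$ be the density of $\tau\circ\psi$ with respect to $\Tr$. By the Schwarz inequality and the trace property, the quadratic form $y\mapsto\|\psi(y)\|_2^2$ on $B$ is dominated both by $\Tr(Dy^*y)$ and by $\Tr(Dyy^*)$. These are the forms of right and left multiplication by $D$, which commute. By monotonicity of the operator geometric mean \cite{KA},
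\[
\|\psi(y)\|_2^2\le\Tr(D^{1/2}y^*D^{1/2}y).
\]
Take a Stinespring dilation $\varphi(x)=V^*xV$ and put $X=VD^{1/2}V^*$. Then $\Tr(X^2x)=\tau(x)$ for all $x\in M$. For $a\in\Omega$ and $y=\varphi(a)$ we get
\[
\|[a,X]\|_\HS^2=2\|a\|_2^2-2\Tr(D^{1/2}yD^{1/2}y)\le2\|a\|_2^2-2\|\psi\varphi(a)\|_2^2\le4\delta .
\]
The support of $X'=(X-\sqrt{\delta/d})_+$ is at most $(d/\delta)X^2$, so that $X'$ is $(d/\delta)$-flat. Also $\|X'-X\|_\HS^2\le\delta$, and $\|[a,X']\|_\HS^2\le4\delta$ by \eqref{E-lip}. For small $\delta$ we can therefore apply Lemma~\ref{L-sample} to $X'/\|X'\|_\HS$, with $\eta$ a fixed multiple of $\sqrt\delta$.
\end{proof}

\subsection{The heat flow}

We let $M\vt M^\op$ act on the Hilbert--Schmidt operators on $L^2(M)$ by $(x\otimes y^\op)X=xXy$. Then $\partial_aX=[a,X]$, and $\ttau$ is the vector state of the rank one projection $X_0$ onto the vector $1$. For a weight $w$ put
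\[
\mathcal E_w(X)=\langle\Delta_wX,X\rangle=\sum_aw_a\|[a,X]\|_\HS^2 .
\]

\begin{lemma}\label{L-Nash}
Let $c\in M$ be positive and put $H=\Delta_w+c\otimes1+1\otimes c^\op$. Let $\gamma>0$ and $\eps,\nu\in(0,1)$, and suppose that $\ttau(\one_{[0,\gamma]}(H))\ge\nu$. Then there is a $4\nu^{-1-\eps}$-flat operator $X$ with $\|X\|_\HS=1$ and
\[
\mathcal E_w(X)+2\Tr(X^2c)\le4\gamma/\eps .
\]
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the set of positive Hilbert--Schmidt operators $X$ such that $\Tr(x^{1/2}Xx^{1/2})\le\tau(x)$ for all positive $x\in M$. This set contains $X_0$, and it is convex and norm closed. Since $\tau$ is a trace, it is invariant under $X\mapsto zXz^*$ for every contraction $z\in M$. Now $\exp(-t\partial_a^2)$ is a Gaussian average of conjugations by the unitaries $e^{isa}$, and $\exp(-t(c\otimes1+1\otimes c^\op))$ is the map $X\mapsto e^{-tc}Xe^{-tc}$. By the Lie product formula, $X_t=e^{-tH}X_0$ belongs to $\mathcal D$ for all $t\ge0$. In particular $\Tr X_t\le1$.

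The function $u(t)=\|X_t\|_\HS^2=\ttau(e^{-2tH})$ is log-convex, with $u(0)=1$ and $u(t)\ge\nu e^{-2t\gamma}$. Take $t=\eps\ln(1/\nu)/(2\gamma)$. Then $u(t)\ge\nu^{1+\eps}$ and
\[
\frac{\langle HX_t,X_t\rangle}{u(t)}=-\frac12(\ln u)'(t)\le-\frac{\ln u(t)}{2t}\le\frac{2\gamma}{\eps}.
\]
Put $\theta=u(t)/4$ and $X=(X_t-\theta)_+$. The support of $X$ is at most $X_t/\theta$, and so $X$ is $\theta^{-1}$-flat. We have $\|X\|_\HS^2\ge u(t)-2\theta\Tr X_t\ge u(t)/2$. Finally, \eqref{E-lip} and the inequality $X^2\le X_t^2$ give
\[
\mathcal E_w(X)+2\Tr(X^2c)\le\langle HX_t,X_t\rangle .
\]
It remains to normalize $X$.
\end{proof}

Lemma~\ref{L-Nash} gives no control on the position of the state $\Tr(X^2\,\cdot)$. We next show that it can be placed on the required side of any hyperplane through $\tau$, up to a small error and with no further loss in the exponent.

\begin{lemma}\label{L-key}
For every $\eps\in(0,1)$ there are $\delta,C>0$, depending only on $\eps$, with the following property. If $\dom(\Omega,\delta)<K$, then for every weight $w$ and self-adjoint contraction $b\in M$ there is a $CK^{1+\eps}$-flat operator $X$ with
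\[
\|X\|_\HS=1,\qquad\mathcal E_w(X)\le\eps,\qquad\Tr(X^2b)\le\tau(b)+4\eps .
\]
\end{lemma}

\begin{proof}
Choose an integer $k$ such that $\beta=k^{-1/2}$ is at most $\eps^4/216$, and define
\[
t_0=1,\qquad t_{i+1}=\frac{192\,t_i^2}{\beta\eps^3},\qquad\delta=\frac{\beta\eps}{192\,t_k^2}.
\]
Let $T$ be the map of a coupling witnessing that $\dom(\Omega,\delta)<K$. The map $K\tau(\cdot)1-T^*T=T^*\circ(K\tau(\cdot)1-T)$ is completely positive, so $T^*T$ defines a coupling $\omega\le K\ttau$. By \eqref{E-defect} we have $\omega(\partial_a^2)=2\|a\|_2^2-2\|T(a)\|_2^2\le2\delta$ for $a\in\Omega$. The purpose of passing to $T^*T$ is that, for self-adjoint $x$,
\begin{equation}\label{E-positive}
\omega(x\otimes x^\op)=\|T(x)\|_2^2\ge\tau(x)^2 .
\end{equation}

We first smooth $b$. The map $D=\sum_aw_a[a,[a,\cdot\,]]$ is a positive operator on $L^2(M)$. As in the previous proof, each $e^{-tD}$ is a trace-preserving u.c.p.\ map on $M$. Put $b_t=e^{-tD}(b)$. By the spectral theorem $\sum_{i<k}\|b_{t_i}-b_{t_{i+1}}\|_2^2\le1$. So there is an $i<k$ such that $t=t_i$ and $t'=t_{i+1}$ satisfy
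\[
\|b_t-b_{t'}\|_2\le\beta .
\]
The spectral theorem also gives $\sum_aw_a\|[a,b_{t'}]\|_2^2\le1/t'$. Put $\kappa=\eps/(16t^2)$.

Next we localize the coupling. Let $\chi$ be the continuous function which is $1$ to the left of $\tau(b)+\eps$, is $0$ to the right of $\tau(b)+2\eps$, and is affine in between. Set $g=\chi(b_{t'})$ and $\tilde g=g\otimes g^\op$, and let $\omega_g=\omega(\tilde g\,\cdot\,\tilde g)$. Then $\omega_g\le K\ttau$. Markov's inequality applied to $b_{t'}+1$ gives $\tau(g^2)\ge\eps/3$, and hence $\omega_g(1)\ge\eps^2/9$ by \eqref{E-positive}. We have
\[
\partial_a\tilde g=\tilde g\partial_a+[a,g]\otimes g^\op+g\otimes[a,g]^\op .
\]
Using \eqref{E-lip} and the fact that the marginals of $\omega$ are the traces, we obtain
\[
\omega_g(\Delta_w)\le3\Big(\omega(\Delta_w)+2\sum_aw_a\|[a,g]\|_2^2\Big)\le6\delta+\frac6{\eps^2t'}\le\beta\kappa .
\]

Now define
\[
c=|b_t-b_{t'}|+(b_{t'}-\tau(b)-2\eps)_+,\qquad H=\Delta_w+\kappa(c\otimes1+1\otimes c^\op).
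\]
Then $b_t\le\tau(b)+2\eps+c$. Since $g$ annihilates the second summand of $c$, both $\omega_g(c\otimes1)$ and $\omega_g(1\otimes c^\op)$ are at most $\tau(gcg)\le\beta$. Thus $\omega_g(H)\le3\beta\kappa$. For $\gamma=54\beta\kappa/\eps^2$, Markov's inequality yields $\omega_g(\one_{[0,\gamma]}(H))\ge\eps^2/18$, and therefore
\[
\ttau(\one_{[0,\gamma]}(H))\ge\frac{\eps^2}{18K}.
\]
Lemma~\ref{L-Nash} provides a $4(18K/\eps^2)^{1+\eps}$-flat operator $X$ of Hilbert--Schmidt norm one with
\[
\mathcal E_w(X)+2\kappa\Tr(X^2c)\le4\gamma/\eps\le\kappa\eps .
\]
In particular $\mathcal E_w(X)\le\eps$ and $\Tr(X^2b_t)\le\tau(b)+3\eps$.

Finally we undo the smoothing. We have $b-b_t=D(y)$, where $y=\int_0^tb_s\,ds$ has norm at most $t$. The trace norm of $[X^2,a]$ is at most $2\|[a,X]\|_\HS$, and so
\[
|\Tr(X^2(b-b_t))|=\Big|\sum_aw_a\Tr([X^2,a][a,y])\Big|\le4t\,\mathcal E_w(X)^{1/2}\le4t\sqrt{\kappa\eps}=\eps .
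\]
This gives the remaining inequality.
\end{proof}

\begin{lemma}\label{L-dom mat}
For every $\eps\in(0,1)$ there are $\delta,C>0$, depending only on $\eps$, such that $\mat(\Omega,\eps)\le C|\Omega|\,\dom(\Omega,\delta)^{1+\eps}$.
\end{lemma}

\begin{proof}
Take $\delta$ and $C$ from Lemma~\ref{L-key} for a small number $\eps'\le\eps$, and let $K>\dom(\Omega,\delta)$. To each $CK^{1+\eps'}$-flat operator $X$ of Hilbert--Schmidt norm one attach the point
\[
\big(\Tr(X^2\,\cdot)-\tau,\ (\|[a,X]\|_\HS^2)_{a\in\Omega}\big)
\]
of the real Banach space $(M_*)_{\rm sa}\oplus_1\ell_\infty(\Omega)$. Let $\mathcal K$ be the convex hull of these points. A functional of norm at most one is given by a self-adjoint contraction $b$ and a vector $w$ with $\sum_a|w_a|\le1$. On $\mathcal K$ it is dominated by a functional for which $w$ is a weight, so by Lemma~\ref{L-key} it takes a value at most $5\eps'$ somewhere on $\mathcal K$. By the Hahn--Banach theorem, $\mathcal K$ contains a point of norm less than $6\eps'$. Absorb the convex coefficients into the operators and apply Lemma~\ref{L-sample} with $\eta=6\eps'$.
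\end{proof}

\subsection{Subfactors and the comparison of ranks}

\begin{lemma}\label{L-subfactor}
Suppose that $M=R$ and $0<\delta<1$. If $d=\mat(\Omega,\delta)$, then there is a unital copy of $M_d$ in $R$ which is within $O(\delta^{1/6})$ of every $a\in\Omega$ in the $2$-norm.
\end{lemma}

\begin{proof}
Let $\varphi:R\to M_d$ be as in the definition of $\mat(\Omega,\delta)$. By hyperfiniteness there is a subfactor $M_n\subseteq R$ with $d$ dividing $n$ which is within $\delta$ of each element of $\Omega$. Replacing $\Omega$ by its image under the conditional expectation, we may assume that $\Omega\subseteq M_n$ and that $\|a\|_2^2-\|\varphi(a)\|_2^2=O(\delta)$ for $a\in\Omega$. Embed $M_d$ unitally in $M_n$ and write $\varphi(x)=\sum_ik_i^*xk_i$ for $x\in M_n$, with finitely many $k_i\in M_n$. Since $\varphi$ is unital and trace-preserving,
\begin{equation}\label{E-Kraus}
\sum_ik_i^*k_i=\sum_ik_ik_i^*=1 .
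\end{equation}
For $a\in\Omega$ and $v=\varphi(a)$ it follows that $\sum_i\|ak_i-k_iv\|_2^2=\|a\|_2^2-\|v\|_2^2=O(\delta)$.

Let the $G_i$ be independent $m\times m$ matrices with independent complex Gaussian entries of variance $1/m$, and put $Z=\sum_ik_i\otimes G_i$. We regard $M_n\otimes M_m$ as a subfactor of $R$ containing $M_n$. As $m\to\infty$, the matrix $(\tr(G_i^*G_j))_{i,j}$ tends in probability to the identity, and so $\|aZ-Zv\|_2^2$ tends in probability to $\sum_i\|ak_i-k_iv\|_2^2$. By the Wick formula, the expectation of $\tau((Z^*Z)^q)$ tends to a sum over the noncrossing pairings of $2q$ points. Each of these contributes $1$, as one sees by repeatedly contracting an adjacent pair using \eqref{E-Kraus}. Hence the mean spectral distribution of $|Z|$ tends to the quarter-circle law on $[0,2]$, whose density is at most $2/\pi$. Put $s=\delta^{1/3}$. For large $m$ we can then find an outcome with
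\[
\tau(\one_{[0,s]}(|Z|))\le2s\qquad\text{and}\qquad\|aZ-Z\varphi(a)\|_2^2=O(\delta)\quad(a\in\Omega).
\]

Write $Z=U|Z|$ with $U$ unitary, and put $Z_s=U\min(|Z|/s,1)$. Then $\|Z_s-U\|_2^2\le2s$. Apply \eqref{E-lip} to
\[
x=\begin{pmatrix}a&0\\0&v\end{pmatrix},\qquad y=\begin{pmatrix}0&Z\\Z^*&0\end{pmatrix}
\]
and to the odd function which agrees with $\min(t/s,1)$ for $t\ge0$. We get $\|aZ_s-Z_sv\|_2\le s^{-1}\|aZ-Zv\|_2$. Therefore
\[
\|a-UvU^*\|_2=O(\sqrt\delta/s+\sqrt s)=O(\delta^{1/6}),
\]
and $UM_dU^*$ is the required subfactor.
\end{proof}

\begin{theorem}\label{T-ranks}
For every $\eps\in(0,1)$ there are $\delta,C>0$ such that the following hold for every tracial von Neumann algebra $(M,\tau)$ and every $\Omega$:
\begin{enumerate}
\item $\spr(\Omega,\eps)\le C|\Omega|^2\,\rcp(\Omega,\delta)^2$,
\item $\rcp(\Omega,\eps)\le C|\Omega|\,\spr(\Omega,\delta)^{1+\eps}$.
\end{enumerate}
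If $M=R$ then also
\begin{enumerate}
\item[(3)] $r(\Omega,\eps)\le C|\Omega|\,\rcp(\Omega,\delta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Bound $\spr$ by $\dom$ using Lemma~\ref{L-dual}, then $\dom$ by $\mat^2$ using Lemma~\ref{L-easy}, and then $\mat$ by $\rcp$ using Lemma~\ref{L-rcp mat}.

(2) Bound $\rcp$ by $\mat$ using Lemma~\ref{L-easy}, then $\mat$ by $\dom$ using Lemma~\ref{L-dom mat}, and then $\dom$ by $\spr$ using Lemma~\ref{L-dual}.

(3) Combine Lemmas~\ref{L-subfactor} and \ref{L-rcp mat}.
\end{proof}

\section{Spectral density and approximation entropy}\label{S-entropy}

Let $\alpha$ be a trace-preserving action of a discrete group $G$ on $M$, and fix a net $\{F\}$ of finite subsets of $G$ with $|F|\to\infty$. For a finite family $\Upsilon$ of self-adjoint contractions put $\Upsilon_F=(\alpha_s(a))_{s\in F,\,a\in\Upsilon}$, and define
\[
\hcpa(\alpha,\Upsilon)=\sup_{\delta>0}\limsup_F\frac1{|F|}\ln\rcp(\Upsilon_F,\delta).
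\]
Define $\ha(\alpha,\Upsilon)$ and $\hsp(\alpha,\Upsilon)$ in the same way, with $r$ and $\spr$ in place of $\rcp$. The suprema over $\Upsilon$ are written $\hcpa(\alpha)$, $\ha(\alpha)$, and $\hsp(\alpha)$. For $G=\Zb$ and the intervals $F=[0,n)$, the first two are Voiculescu's entropies. For infinite amenable $G$, letting $F$ run through all increasingly invariant sets gives the entropy of \cite[Sect.\ 3]{KL}. When we speak of a single automorphism, intervals are understood.

\begin{theorem}\label{T-formula}
For every $\Upsilon$ we have
\[
\tfrac12\hsp(\alpha,\Upsilon)\le\hcpa(\alpha,\Upsilon)\le\hsp(\alpha,\Upsilon).
\]
If $M=R$ then $\ha(\alpha,\Upsilon)=\hcpa(\alpha,\Upsilon)$. The same relations hold for the global entropies, and for the lower entropies defined using limits inferior.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{T-ranks} to $\Upsilon_F$ and let $\eps\to0$. The factors $C|\Upsilon_F|$ and $C|\Upsilon_F|^2$ are subexponential in $|F|$, and $\rcp\le r$.
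\end{proof}

By Lemma~\ref{L-dual} one can also compute $\hsp$ using $\dom$ in place of $\spr$. For a single automorphism the weights are not needed.

\begin{proposition}\label{P-uniform}
Let $\alpha$ be a trace-preserving automorphism. Let $w_n$ be the uniform weight on $\Upsilon_{[0,n)}$ and put $N_n(\lambda)=N(w_n,\lambda)$. Then
\[
\hsp(\alpha,\Upsilon)=\sup_{\lambda>0}\limsup_{n\to\infty}-\frac1n\ln N_n(\lambda).
\]
\end{proposition}

\begin{proof}
Denote the right side by $h$. Clearly $h\le\hsp(\alpha,\Upsilon)$, and for the converse we may assume that $h<\infty$. Let $\eps\in(0,1)$ and $m=\lceil\eps n\rceil$. For small $\lambda$ and large $n$, Lemma~\ref{L-dual}(2) with $W=\{w_{n+m}\}$ gives a coupling $\omega\le K\ttau$ with $K=N_{n+m}(\lambda)^{-1}+1/\lambda$ and $\omega(\Delta_{w_{n+m}})=O(\sqrt\lambda)$. The average
\[
\omega'=\frac1m\sum_{i=0}^{m-1}\omega\circ(\alpha\otimes\alpha^\op)^i
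\]
is again a coupling dominated by $K\ttau$. For every $x\in\Upsilon_{[0,n)}$ it satisfies
\[
\omega'(\partial_x^2)\le\frac{(n+m)|\Upsilon|}{m}\,\omega(\Delta_{w_{n+m}})=O(|\Upsilon|\sqrt\lambda/\eps).
\]
Since $\lambda$ can be taken arbitrarily small, $\hsp(\alpha,\Upsilon)\le(1+\eps)h$.
\end{proof}

The \emph{mutual information} of a coupling $\omega$ with density $f$ is $I(\omega)=\ttau(f\ln f)\in[0,\infty]$.

\begin{theorem}\label{T-local}
Let $\Upsilon$ be a finite family of self-adjoint contractions in $M$. Then the following are equivalent:
\begin{enumerate}
\item $\hcpa(\alpha,\Upsilon)>0$,
\item there are $c,\lambda>0$ such that, for cofinally many $F$, some weight $w$ on $\Upsilon_F$ and some potential $b$ satisfy $\ttau(\one_{(-\infty,\lambda]}(H_{w,b}))\le e^{-c|F|}$,
\item there are $c,\delta>0$ such that, for cofinally many $F$, every coupling $\omega$ of $M$ with itself with $\omega(\partial_x^2)\le\delta$ for all $x\in\Upsilon_F$ satisfies $I(\omega)\ge c|F|$.
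\end{enumerate}
For $M=R$ these are also equivalent to:
\begin{enumerate}
\item[(4)] $\ha(\alpha,\Upsilon)>0$.
\end{enumerate}
For a single automorphism they are also equivalent to:
\begin{enumerate}
\item[(5)] condition {\rm(2)} holds with the uniform weights.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Leftrightarrow$(2) and (1)$\Leftrightarrow$(4). Condition (2) says that $\hsp(\alpha,\Upsilon)>0$, so these follow from Theorem~\ref{T-formula}.

(2)$\Leftrightarrow$(5). Use Proposition~\ref{P-uniform}.

(3)$\Rightarrow$(2). If $\omega\le K\ttau$ then $I(\omega)\le\ln K$. So (3) implies that $\dom(\Upsilon_F,\delta)\ge e^{c|F|}$ for cofinally many $F$, and Lemma~\ref{L-dual} applies.

(2)$\Rightarrow$(3). By Lemma~\ref{L-dual} there are $c_0,\delta>0$ such that $\dom(\Upsilon_F,2\delta)\ge e^{c_0|F|}$ for cofinally many $F$. Let $\omega$ be a coupling as in (3) for such an $F$, with density $f$ and with $I(\omega)<\infty$. Take a small $\eta>0$ depending only on $\delta$, and define $K$ by $\ln K=(I(\omega)+1)/\eta$. Since $t\ln t\ge-1$, we have $\omega(\one_{(K,\infty)}(f))\le\eta$. Normalizing $f\one_{[0,K]}(f)$ gives a state which is dominated by $2K\ttau$ and is within $2\eta$ of $\omega$. Lemma~\ref{L-repair} then shows that $\dom(\Upsilon_F,2\delta)\le2K+1/\eta$. Hence $I(\omega)\ge\eta c_0|F|/2$ once $|F|$ is large.
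\end{proof}

\begin{example}
Both inequalities in Theorem~\ref{T-formula} are sharp. For the Bernoulli shift on $k$ equally likely symbols, $\hcpa=\ln k$ by \cite[Cor.\ 3.8]{Voi}. The conditional expectation onto $n$ coordinates defines a coupling dominated by $k^n\ttau$, and so $\hsp=\ln k$ as well.

For the tensor shift on $M_k^{\otimes\Zb}$, the obvious subalgebras give $\hcpa\le\ln k$. Let $\Upsilon$ span the copy of $M_k$ at the origin. The kernel of $\sum_{a\in\Upsilon}\partial_a^2$ has trace $k^{-2}$, and the translates of this operator commute and are independent under $\ttau$. Chernoff's bound with $b=0$ gives $\hsp\ge2\ln k$. Therefore $\hsp=2\ln k=2\hcpa$.
\end{example}

From its definition it is not clear that $\ha$ decreases under restriction, since an approximating subalgebra need not lie in the smaller algebra. For subfactors we can now show that it does.

\begin{corollary}
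If $N\subseteq M$ is an $\alpha$-invariant unital copy of $R$, then $\ha(\alpha|_N)\le\ha(\alpha)$.
\end{corollary}

\begin{proof}
We have $\ha(\alpha|_N)=\hcpa(\alpha|_N)\le\hcpa(\alpha)\le\ha(\alpha)$. For the first inequality, compose the maps $\psi$ with the conditional expectation onto $N$.
\end{proof}

For group von Neumann algebras the potentials can be dropped too, and the formula involves only random walks on the group. Let $\theta$ be an automorphism of a discrete group $\Gamma$, and let $\alpha_\theta$ be the induced automorphism of $L\Gamma$, whose canonical unitaries we write as $u_g$. For a nonempty finite set $S\subseteq\Gamma$ put
\[
\mathcal L_{S,n}=\frac1{n|S|}\sum_{j=0}^{n-1}\sum_{s\in S}\big(2-u_{\theta^j(s)}-u_{\theta^j(s)}^*\big),
\]
and set
\[
\ell(\theta)=\sup_{S,\,\lambda>0}\limsup_{n\to\infty}-\frac1n\ln\tau(\one_{[0,\lambda]}(\mathcal L_{S,n})).
\]

\begin{corollary}
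We have $\frac12\ell(\theta)\le\hcpa(\alpha_\theta)\le\ell(\theta)$.
\end{corollary}

\begin{proof}
Let $\Upsilon^S$ consist of the real and imaginary parts of the $u_s$ for $s\in S$. These families span a dense subspace of $L^2(L\Gamma)$, and trace-preserving u.c.p.\ maps are $2$-norm contractions. So $\hcpa(\alpha_\theta)=\sup_S\hcpa(\alpha_\theta,\Upsilon^S)$. Let $\iota:L\Gamma\to L\Gamma\vt L\Gamma^\op$ be the trace-preserving embedding with $\iota(u_g)=u_g\otimes(u_g^*)^\op$. For the family $\Upsilon^S$ we have $\Delta_{w_n}=\frac12\iota(\mathcal L_{S,n})$. Taking $b=0$ in Proposition~\ref{P-uniform} shows that $\sup_S\hsp(\alpha_\theta,\Upsilon^S)\ge\ell(\theta)$. A density in the range of $\iota$ has scalar marginals, so every nonzero spectral projection of $\Delta_{w_n}$ defines a coupling after normalization. Lemma~\ref{L-dual}(1) now gives the reverse inequality. Apply Theorem~\ref{T-formula}.
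\end{proof}

\begin{question}
Is $\ha=\hcpa$ on hyperfinite algebras with nontrivial centre? Is there a version of Theorem~\ref{T-formula} for nontracial states?
\end{question}

\section{Entropy at isolated scales}\label{S-example}

In a commutative algebra, approximations of two finite sets can be combined at the cost of multiplying their ranks. In general this fails, and a few operators can require a very large rank even though each neighbouring pair is easy to approximate. We will make this happen along an orbit at a sparse sequence of scales.

For $k\ge1$ put $L_k=4^{2^k}$, so that $L_{k+1}=L_k^2$. Choose primes $p_k$ such that the groups $\Lambda_k={\rm SL}_2(\Zb/p_k\Zb)$ satisfy $L_k\le\ln|\Lambda_k|\le2L_k$. Let $s_k,t_k\in\Lambda_k$ be the images of the standard generators of ${\rm SL}_2(\Zb)$ of orders $4$ and $6$. By Selberg's theorem the corresponding Cayley graphs have a uniform spectral gap \cite[Chap.\ 4]{Lub}.

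Let $Y$ be the group of $2$-adic integers with its Haar measure. Define $g_k:Y\to\Lambda_k$ to be $1$, $s_k$, $1$, or $t_k$ according as $y$ mod $4L_k$ lies in the first, second, third, or fourth quarter of $[0,4L_k)$. Given an infinite set $I\subseteq\Nb$, put
\[
\Lambda=\bigoplus_{k\in I}\Lambda_k,\qquad\Gamma=(\Lambda\times\Lambda)\rtimes\langle\varsigma\rangle,
\]
where the involution $\varsigma$ exchanges the two copies of $\Lambda$. We identify $\Lambda$ with the first copy. For $j\in\Zb$ set
\[
c(j,y)=\big(g_k(y)^{-1}g_k(y+j)\big)_{k\in I}.
\]
The $k$th coordinate is nontrivial with probability at most $|j|/L_k$, so $c$ is a cocycle which almost surely takes values in $\Lambda$. The algebra $M_I=L^\infty(Y)\vt L\Gamma$ is hyperfinite, and we define a trace-preserving automorphism $\alpha_I$ of it by
\[
(\alpha_I^jx)(y)=u_{c(j,y)}\,x(y+j)\,u_{c(j,y)}^* .
\]

\begin{lemma}\label{L-upper}
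Let $\Upsilon\subseteq M_I$ be finite and let $\delta>0$. If $n$ is sufficiently large and $L_{k-1}<n\le L_k$, then
\[
\ln r(\Upsilon_{[0,n)},\delta)\le O(\ln n)+4\sum_{i\in I,\,i<k}L_i .
\]
\end{lemma}

\begin{proof}
Write $\Lambda_{<k}=\bigoplus_{i\in I,\,i<k}\Lambda_i$. By approximation we may assume that, for some $l$, the elements of $\Upsilon$ are functions of $y$ mod $4L_l$ with values in the group algebra of $\Lambda_{<l}^2\rtimes\langle\varsigma\rangle$. Let $k>l$ and $0\le j<n$. Off a set of measure at most $2/L_k$, the coordinates of $c(j,y)$ beyond the $k$th are trivial. The other coordinates depend only on $y$ mod $4L_k$.

The segment from $y$ to $y+n-1$ meets at most two adjacent quarters. So, if $k\in I$, the $k$th coordinate of $c(j,y)$ lies in a group $C_y$ which is either $\langle s_k\rangle$ or $\langle t_k\rangle$ and depends only on $y$ mod $4L_k$. If $k\notin I$ let $C_y$ be trivial. For large $n$, the family $\Upsilon_{[0,n)}$ is therefore within $\delta$ of the algebra of those functions of $y$ mod $4L_k$ whose value at $y$ lies in the group algebra of $(\Lambda_{<k}\times C_y)^2\rtimes\langle\varsigma\rangle$. This algebra has dimension at most $288L_k|\Lambda_{<k}|^2$, and $L_k\le n^2$.
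\end{proof}

\begin{lemma}\label{L-lower}
Let $a=1\otimes u_\varsigma$. There is a $\delta>0$ such that, for every $k\in I$, the family $\Omega_k=(\alpha_I^{iL_k}(a))_{i=0}^3$ satisfies $\ln\rcp(\Omega_k,\delta)\ge L_k/4-O(1)$.
\end{lemma}

\begin{proof}
The value of $a_i=\alpha_I^{iL_k}(a)$ at $y$ is the unitary of the involution $\gamma_i(y)=c(iL_k,y)\,\varsigma\,c(iL_k,y)^{-1}$. For the uniform weight we have $\Delta=\frac12\sum_i(1-a_i\otimes a_i^\op)$. Thus $\ttau(e^{-t\Delta})$ is the average over $(y,y')$ of the return probability at time $t$ of the random walk on $\Gamma\times\Gamma^\op$ which takes each step $(\gamma_i(y),\gamma_i(y'))$ at rate $1/2$.

Let $\Gamma$ act on $\Lambda_k\times\{1,2\}$, with the two copies of $\Lambda$ acting on the respective sheets by left multiplication through their $k$th coordinates, and with $\varsigma$ exchanging the sheets. The return probability above is at most that of the walk on this set driven by the $\gamma_i(y)$. After the first sheet is relabelled by left multiplication by $g_k(y)$, the graph of this walk joins $(x,2)$ twice to $(x,1)$ and once each to $(s_kx,1)$ and $(t_kx,1)$. Its Dirichlet form controls both the difference of a function between the two sheets and the Cayley form on the first sheet. Hence its spectral gap is at least some $\kappa\in(0,1)$ independent of $k$ and $y$, and
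\[
\ttau(e^{-t\Delta})\le|\Lambda_k|^{-1}+e^{-\kappa t}.
\]
Taking $t=L_k/\kappa$ we obtain $\ttau(\one_{[0,\kappa/2]}(\Delta))\le2e^{-L_k/2}$. So $\spr(\Omega_k,\kappa/2)\ge e^{L_k/2}/2$, and Theorem~\ref{T-ranks}(1) finishes the proof.
\end{proof}

\begin{theorem}\label{T-example}
For every infinite $I\subseteq\Nb$ the automorphism $\alpha=\alpha_I$ has the following properties:
\begin{enumerate}
\item $1/16\le\hcpa(\alpha)\le\ha(\alpha)\le4$, while the corresponding lower entropies are zero,
\item the c.p.\ approximation entropy of $\alpha$ defined as in \cite{KL}, using all F{\o}lner sets, is infinite,
\item given a self-adjoint contraction $x\in M_I$ and $d,\delta,\lambda>0$, for all large $n$ there are contractions $x_0,\dots,x_{n-1}$ with $\|x_j-\alpha^j(x)\|_2<\delta$ such that no $dn$ of them satisfy $\|\sum_jc_jx_j\|\ge\lambda^{-1}\sum_j|c_j|$ for all scalars $c_j$.
\end{enumerate}
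Moreover, if $I_1,\dots,I_m$ are pairwise disjoint infinite sets then
\[
\ha(\alpha_{I_1}\otimes\cdots\otimes\alpha_{I_m})\le4 .
\]
In particular, neither $\ha$ nor $\hcpa$ is additive under tensor products.
\end{theorem}

\begin{proof}
(1) The sum in Lemma~\ref{L-upper} is at most $(1+o(1))L_{k-1}$. This gives $\ha(\alpha)\le4$, and it shows that the normalized logarithmic rank tends to zero along $n=L_k$. For the lower bound apply Lemma~\ref{L-lower} with $n=4L_k$ and $k\in I$.

(2) The sets $F_k=\{0,L_k,2L_k,3L_k\}+[0,k)$ for $k\in I$ form a F{\o}lner sequence, and $|F_k|=4k$. By Lemma~\ref{L-lower}, $|F_k|^{-1}\ln\rcp(\{a\}_{F_k},\delta)\to\infty$.

(3) There is a $c>0$, depending only on $\lambda$, such that a finite-dimensional $C^*$-algebra containing $q$ contractions which satisfy the inequality in (3) has rank at least $e^{cq}$ for large $q$ (see \cite[Lemma 3.1]{Kerr} and \cite[Lemma 3.5]{KL}). By (1) we can find a large $l$ and a subalgebra $A$ of rank less than $e^{cdl/2}$ which is within $\delta$ of $\alpha^j(x)$ for $0\le j<l$. For $il\le j<(i+1)l$ let $x_j$ be the conditional expectation of $\alpha^j(x)$ onto $\alpha^{il}(A)$. When $n$ is large, any $dn$ indices in $[0,n)$ include at least $dl/2$ from a single block, and these cannot satisfy the inequality.

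For the tensor product it suffices, by approximation, to consider families of elementary tensors. Take the tensor product of the algebras from Lemma~\ref{L-upper}. Since the sets $I_1,\dots,I_m$ are disjoint, the logarithm of its rank is at most $O(m\ln n)+4\sum_{i<k}L_i$, and so the entropy is at most $4$. If either entropy were additive for all pairs of automorphisms, it would be at least $m/16$ on this product by (1), which is impossible for $m>64$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS}
S. Arora, B. Barak, and D. Steurer. Subexponential algorithms for unique games and related problems. {\it J. ACM} {\bf 62} (2015), Art.\ 42.

\bibitem{BPS}
A. Bendikov, C. Pittet, and R. Sauer. Spectral distribution and $L^2$-isoperimetric profile of Laplace operators on groups. {\it Math.\ Ann.} {\bf 354} (2012), 43--72.

\bibitem{BCR}
M. Berta, M. Christandl, and R. Renner. The quantum reverse Shannon theorem based on one-shot information theory. {\it Comm.\ Math.\ Phys.} {\bf 306} (2011), 579--615.

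\bibitem{BK}
M. Brin and A. Katok. On local entropy. {\it Geometric Dynamics}, 30--38. Lecture Notes in Math., 1007. Springer, Berlin, 1983.

\bibitem{Connes}
A. Connes. Classification of injective factors. {\it Ann.\ of Math.} {\bf 104} (1976), 73--115.

\bibitem{Coulhon}
T. Coulhon. Ultracontractivity and Nash type inequalities. {\it J. Funct.\ Anal.} {\bf 141} (1996), 510--539.

\bibitem{DHW}
N. Datta, M.-H. Hsieh, and M. M. Wilde. Quantum rate distortion, reverse Shannon theorems, and source-channel separation. {\it IEEE Trans.\ Inform.\ Theory} {\bf 59} (2013), 615--630.

\bibitem{Haa}
U. Haagerup. A new proof of the equivalence of injectivity and hyperfiniteness for factors on a separable Hilbert space. {\it J. Funct.\ Anal.} {\bf 62} (1985), 160--201.

\bibitem{HT}
U. Haagerup and S. Thorbj{\o}rnsen. Random matrices and $K$-theory for exact $C^*$-algebras. {\it Doc.\ Math.} {\bf 4} (1999), 341--450.

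\bibitem{Katok}
A. Katok. Lyapunov exponents, entropy and periodic orbits for diffeomorphisms. {\it Inst.\ Hautes \'Etudes Sci.\ Publ.\ Math.} {\bf 51} (1980), 137--173.

\bibitem{Kerr}
D. Kerr. Entropy and induced dynamics on state spaces. {\it Geom.\ Funct.\ Anal.} {\bf 14} (2004), 575--594.

\bibitem{DEBS}
D. Kerr and H. Li. Dynamical entropy in Banach spaces. {\it Invent.\ Math.} {\bf 162} (2005), 649--686.

\bibitem{KL}
D. Kerr and H. Li. Combinatorial independence in measurable dynamics. {\it J. Funct.\ Anal.} {\bf 256} (2009), 1341--1386. Numbering refers to the preprint of May 2007.

\bibitem{KA}
F. Kubo and T. Ando. Means of positive linear operators. {\it Math.\ Ann.} {\bf 246} (1980), 205--224.

\bibitem{Lub}
A. Lubotzky. {\it Discrete Groups, Expanding Graphs and Invariant Measures.} Progress in Mathematics, 125. Birkh\"auser, Basel, 1994.

\bibitem{NST}
H. Narnhofer, E. St{\o}rmer, and W. Thirring. $C^*$-dynamical systems for which the tensor product formula for entropy fails. {\it Ergod.\ Th.\ Dynam.\ Sys.} {\bf 15} (1995), 961--968.

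\bibitem{Sto}
E. St{\o}rmer. A survey of noncommutative dynamical entropy. arXiv:math/0007010.

\bibitem{Voi}
D. V. Voiculescu. Dynamical approximation entropies and topological entropy in operator algebras. {\it Comm.\ Math.\ Phys.} {\bf 170} (1995), 249--281.

\end{thebibliography}

\end{document}
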